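\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{DIMERS ON CDT BEYOND THE TREE RESTRICTION --\\ A POSITIVE MULTICRITICAL LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing solutions of hard dimers on two-dimensional causal dynamical triangulations exclude the dimers that make the tree description non-local. Here these are allowed, together with either all other timelike dimers or all spacelike ones. We find an explicit multicritical line and prove that on it the transfer matrix is positive, the continuum Hamiltonian is $L(\partial_L^4+\Lambda)$, and $\gamma=1/4$, $d_H=4/3$.
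\end{abstract}

\section{Introduction}

In causal dynamical triangulations (CDT) the gravitational path integral is a sum over triangulations that are sliced in time. The two-dimensional theory without matter is solved \cite{AL}. It has susceptibility exponent $\gamma=1/2$, Hausdorff dimension $d_H=2$, and a Hamiltonian of second order in the length of space.

Hard dimers with negative weight can change this. Placed on the tree that encodes a triangulation \cite{DJW}, they have a multicritical point with $\gamma=1/3$ and $d_H=3/2$ \cite{AGGS,Glaser}. The tree contains only some of the links. Glaser \cite{Glaser} suggested that restoring the missing timelike links would not change the universality class, and asked what positivity survives the negative weights. Later work has enlarged the set of allowed dimers, but one restriction has remained \cite{ADW,WX}.

In this article we remove that restriction in two families of couplings and construct the continuum limit along a multicritical line. The limit differs from every phase of the restricted model, and it has a positive self-adjoint Hamiltonian.

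\section{CDT as a transfer matrix}

A causal triangulation consists of circular slices, each with at least one link, joined by strips of triangles that point up or down. We use the hard dimer rule of \cite{AZ,ADW,WX}: dimers sit on interior links, and no triangle carries two. A dimer has weight
\begin{itemize}
\item $\xi$ on a timelike link between two triangles pointing the same way,
\item $\eta$ on a timelike link between an up and a down triangle,
\item $\zeta$ on a spacelike link.
\end{itemize}
No other restriction is imposed. Each triangle has weight $\sqrt g$, and each configuration is divided by the order of its rotation group. A \emph{tile} is a pair of triangles joined by a timelike dimer, or a triangle not in such a pair.

Di Francesco, Guitter and Kristjansen \cite{DGK} solved the model with $\eta$ alone and found pure gravity. Atkin and Zohren \cite{AZ} added $\zeta$, and Ambj\o rn, Durhuus and Wheater \cite{ADW} added some of the dimers of weight $\xi$. The most complete solution is that of Wheater and Xavier \cite{WX}. They admit every type, but allow a dimer between two up triangles only if the lower end of its link has a single link to the past. This keeps the tree model local. Their phases have $\gamma\in\{\frac12,\frac13\}$ and $d_H\in\{1,\frac32,2,3\}$.

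Without that rule the tree model is non-local, so we work with the transfer matrix, as was done for a loop model in \cite{DPRU}. It reduces to an operator on functions of one variable whenever $\eta\zeta=0$.

\subsection{Kernels}

Let $\D$ be the real Hilbert space with orthonormal basis $|n\rangle$, $n\ge1$. Put $N|n\rangle=n|n\rangle$ and $e_x=\sum_n x^n|n\rangle/\sqrt n$. The kernel of an operator $A$ is $\ip{e_x}{Ae_y}$, and we write $A[\varphi]=\ip\varphi{A\varphi}$. Two loops of length $n$ can be glued in $n$ ways, so gluing generating functions of unmarked cylinders amounts to multiplying the operators with those kernels. The identity has kernel $-\log(1-xy)$. The sign $\simeq$ means equality up to terms that depend on one variable only.

It is convenient to set
\[
x=\frac{2z-1}{2z+1},\quad y=\frac{2w-1}{2w+1},\quad s=z+w,\quad X=\frac1z,\quad Y=\frac1w ,
\]
and to write $e_z$ for $e_x$. Then $-\log(1-xy)\simeq-\log s\simeq-\log(X+Y)$. By Frullani's integral, $\D$ is isometric to $L^2(d\ell/\ell)$ and to $L^2(dL/L)$ on $(0,\infty)$ through
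\begin{equation}\label{reps}
\sum_jc_je_{z_j}\;\longleftrightarrow\;\varphi(\ell)=\sum_jc_je^{-z_j\ell}\;\longleftrightarrow\;\psi(L)=\sum_jc_je^{-X_jL},\qquad \sum_jc_j=0 .
\end{equation}
These vectors are dense even if the $z_j$ are confined to a small interval, and one-variable terms drop out on them. The variable $L$ will be the continuum length. The kernel of $N$ is $\simeq(zw+\frac14)/s$, so
\begin{equation}\label{N}
N[\varphi]=\int_0^\infty\big(\varphi'^2+\tfrac14\varphi^2\big)\,d\ell,\qquad\varphi(0)=0 .
\end{equation}
The dilation $D_\eps\varphi(\ell)=\varphi(\ell/\eps)$ is unitary and replaces $X_j$ by $\eps X_j$. Finally, for $a\in\D$ and $h(x)=\ip a{e_x}$,
\begin{equation}\label{dir}
\|a\|^2=\frac1\pi\int_{|x|<1}|h'(x)|^2\,d^2x ,
\end{equation}
and this integral is conformally invariant.

\subsection{The two reductions}

\emph{Case I: $\zeta=0$.} A strip is an arbitrary cyclic word in the tiles. The transfer matrix $R$ therefore has kernel
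\begin{equation}\label{RI}
\simeq-\log\big[1-B(x)-B(y)-2\eta g\,xy\big],\qquad B(x)=\sqrt g\,x+\xi g\,x^2 .
\end{equation}

\emph{Case II: $\eta=0$.} Now no tile has links on both slices of a strip. A strip is a cyclic shuffle of lower and upper tiles, so it is counted like a strip of pure CDT, by $-\log(1-p-q)$ with $p,q$ counting tiles. If we cut in the middle of the strips, only the number of tiles has to be remembered.

What remains is a slice of $k$ links with the tiles on both sides. The tilings of one side are generated by $\tr M_0(p)^k$. A link carrying a dimer needs single triangles on both sides, which replaces $M_0$ by $M_1$. Here
\[
M_0(p)=\begin{pmatrix}p&\xi p\\1&0\end{pmatrix},\qquad M_1(p)=\begin{pmatrix}p&0\\0&0\end{pmatrix}.
\]
The slice is thus counted by
\begin{equation}\label{S}
\sum_{k\ge1}\frac{g^k}k\tr\big[M_0(p)\otimes M_0(q)+\zeta M_1(p)\otimes M_1(q)\big]^k=-\log\Delta(p,q),
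\end{equation}
where the $4\times4$ determinant is
\[
\Delta=1-\big(g(1+\zeta)+2g^2\xi^2\big)pq-g^2\xi\,pq(p+q)+\big(g^4\xi^4-g^3\xi^2(1-\zeta)\big)p^2q^2 .
\]
Let $S$ have kernel $-\log\Delta(2x,2y)$. To compensate for the factors $2$, the strip kernel becomes $-\log(1-\frac{x+y}2)\simeq-\log(s+1)$, which is multiplication by $e^{-\ell}$. We take $R=e^{-\ell/2}Se^{-\ell/2}$, with kernel
\begin{equation}\label{RII}
\simeq-\log\Delta(p,q),\qquad p=\frac{2z}{z+1},\quad q=\frac{2w}{w+1}.
\end{equation}
This is defined order by order in $g$. For $\zeta\ge0$ each order is a positive operator of finite rank, because the $k$-th trace in \eqref{S} is a non-negative combination of products $\tr M(p)\,\tr M(q)$, with $M$ a word in $M_0,M_1$.

In both cases put $b_z=-\partial_ze_z=\ell e^{-z\ell}$ and
\[
G(z,w;t)=\ip{b_z}{R^tb_w}.
\]
Up to a factor depending on $z,w$ only, $G$ is the following generating function. In case I it counts cylinders of $t$ strips with two marked boundaries of fugacities $x,y$. In case II it counts spheres with $t$ slices between two marked poles, with fugacities $p,q$ per tile at the poles.

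\section{Dimers and multicriticality}

After clearing denominators, both \eqref{RI} and \eqref{RII} read $-\log P(z,w)$, with $P$ symmetric and quadratic in each variable. So $P(z,-z)$ is an even quartic. At the critical point of pure CDT its $z^4$ term vanishes. We look for points where the $z^2$ term vanishes as well. There are two branches of them:
\begin{align*}
\text{(I)}\quad&\xi\le-\tfrac38,\qquad\eta=8\xi^2+3\xi,\qquad\zeta=0,\qquad g_c=\frac1{16\xi^2};\\
\text{(II)}\quad&\xi=-2\kappa\theta^2,\qquad\eta=0,\qquad\zeta=\frac{3\theta-1}{1+\theta},\qquad g_c=\frac1{4\kappa\theta},
\end{align*}
where $\frac13\le\theta<\frac{\sqrt5-1}2$ and the constants are
\[
\begin{array}{c|c|cccc}
&\kappa&\alpha&\rho&\tau&\mu\\\hline
\text{(I)}&-1/(16\xi+4)\in(0,\frac12]&\kappa+\frac12&\kappa(1-\kappa)&\kappa&1\\[2pt]
\text{(II)}&2/\big((1+\theta)^2(1-\theta)\big)\in[\frac{27}{16},2)&\kappa&\kappa(2-\kappa)&\kappa&2\theta
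\end{array}
\]
The branches meet at $\xi=-\frac38$, $\eta=\zeta=0$, $g_c=\frac49$. Branch I covers all $\eta\ge0$, and branch II covers $0\le\zeta<5-2\sqrt5$.

At $g=g_c$ the arguments of the logarithms in \eqref{RI} and \eqref{RII} are positive multiples of
\[
1-xy+\kappa(2-x-y)^2\qquad\text{and}\qquad\Big(1-\frac{pq}4\Big)^2+\frac{pq(p+q-pq)}{8\kappa}.
\]
Multiply these by $(z+\frac12)^2(w+\frac12)^2$ and by $\kappa(z+1)^2(w+1)^2$ respectively. With the same normalization at $g=g_ce^{-\delta}$, the operator $R_\delta=R(g)$ has kernel $\simeq-\log P_\delta$, where
\begin{equation}\label{P}
P:=P_0=s\big[(z+\alpha)(w+\alpha)+\rho\big]+\tau,\qquad[z^2w^2]P_\delta=\mu\delta+O(\delta^2).
\end{equation}
For the second formula on branch II, the coefficient is $\kappa\Delta(2,2)$, and $-g\partial_g\Delta(2,2)=\theta(1+\theta)^2(1-\theta)$ at $g_c$. On both branches
\begin{equation}\label{cond}
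0<\rho<\alpha^2,\qquad\tau\ge\alpha\rho .
\end{equation}

For the partition function we fix the boundary fugacities at $z=w=\alpha$, write $b=b_\alpha$, and set
\[
Z(g)=\sum_{t\ge0}G(\alpha,\alpha;t)=\ip b{(1-R)^{-1}b}.
\]
As in \cite{ADW,WX}, the exponents are defined by $Z(g_c)-Z(g)\asymp\delta^\gamma$ and $m\asymp\delta^{1/d_H}$. Here $m=-\log\|R\|$ is the slowest decay rate of $G$ in $t$, and $\asymp$ means bounds by positive constants on both sides.

For $\Lambda>0$ let $H$ be the self-adjoint operator on $L^2(dL/L)$ with form
\[
Q[\psi]=\int_0^\infty\big(\psi''^2+\Lambda\psi^2\big)\,dL,\qquad\psi\in H^2_0(0,\infty).
\]
Thus $H=L(\partial_L^4+\Lambda)$ with $\psi(0)=\psi'(0)=0$. The form domain embeds compactly, by Rellich's theorem, the bound $\psi(L)^2\le L\int\psi'^2$ and the decay of $1/L$. So $H$ has discrete positive spectrum. Let $E_0$ be its lowest eigenvalue at $\Lambda=1$.

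\begin{theorem}
At every point of branches I and II the following hold.
\begin{enumerate}
\item[(a)] $0\le R_\delta\le e^{-\delta}$ for all $\delta\ge0$.
\item[(b)] Put $\delta=\tau\Lambda\eps^4/\mu$. As $\eps\to0$,
\[
H_\eps=\frac1{\tau\eps^3}D_\eps^{-1}(1-R_\delta)D_\eps\;\longrightarrow\;H
\]
in the norm resolvent sense. For $T>0$, $D_\eps^{-1}R_\delta^{\lfloor T/\tau\eps^3\rfloor}D_\eps\to e^{-TH}$ in norm.
\item[(c)] $m=(E_0+o(1))\,(\tau\mu^3)^{1/4}\delta^{3/4}$, so $d_H=4/3$.
\item[(d)] $1/\rho-Z(g)\asymp\delta^{1/4}$, so $\gamma=1/4$.
\end{enumerate}
\end{theorem}

At the meeting point the two reductions give different kernels, but both give $\tau\mu^3=\frac12$, as (c) requires.

Below, $c$ and $C$ are positive constants independent of $\eps$, and $A_\delta=1-R_\delta$. To $\varphi\in\D$ we associate
\[
u(\ell)=\int_\ell^\infty e^{-\alpha(\ell'-\ell)}\varphi(\ell')\,d\ell',\qquad\text{so that}\qquad\varphi=\alpha u-u',\quad u(0)=\ip b\varphi .
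\]

\subsection{The critical transfer matrix}

The first step excludes an eigenvalue above $1$, which would make $Z$ diverge before $g_c$. The geometric series argument is borrowed from the theory of complete Pick kernels \cite{AM}.

\begin{lemma}\label{L1}
$R_0$ is a positive contraction, and
\begin{equation}\label{coer}
A_0[\varphi]\ge\rho\,u(0)^2+c\int_0^\infty\frac{u^2}{1+\ell}\,d\ell .
\end{equation}
\end{lemma}

\begin{proof}
Write $K_1\succeq K_2$ if $K_1-K_2$ is a positive semidefinite kernel on a small interval $J\subset(0,\infty)$. Such kernels are closed under sums, products and limits.

On branch I take $J$ near $z=\frac12$, where $x=0$. The argument in \eqref{RI} is $(1-B(x))(1-B(y))(1-K)$, with
\[
K=\frac{B(x)B(y)+2\eta g\,xy}{(1-B(x))(1-B(y))}\succeq0 .
\]
On branch II take $J$ near $z=0$, where \eqref{S} converges at $g_c$, so that $-\log\Delta\succeq0$. Expanding in $K$, or exponentiating, shows in both cases that $R_0\ge0$ on the vectors \eqref{reps} with $z_j\in J$, and that $1/P\succeq0$.

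Let $F=1/\big((z+\alpha)(w+\alpha)\big)$. The kernel of $A_0$ is $\simeq\log(PF/s)$. Put $P_*=P-(\tau-\alpha\rho)$. Since $P>\tau$ on $J\times J$, \eqref{cond} gives
\[
\log P-\log P_*=\sum_{n\ge1}\frac{(\tau-\alpha\rho)^n}{nP^n}\succeq0 .
\]
With $M=\alpha/(s+\alpha)$ we have $P_*F/s=1+\rho F/(1-M)$, and hence
\[
\log\frac{P_*F}s=\int_0^1\frac{\rho F\,d\lambda}{1-(M-\lambda\rho F)} .
\]
The Cauchy--Schwarz inequality $(\int e^{-\alpha\ell}\varphi)^2\le\alpha^{-1}\int e^{-\alpha\ell}\varphi^2$ says that $F\preceq M/\alpha^2$. With $r=\rho/\alpha^2<1$ it follows that $M-\lambda\rho F\succeq(1-\lambda r)M\succeq0$. Both kernels are below $1$ on the diagonal, so we may compare their geometric series:
\[
\log\frac{PF}s\succeq\int_0^1\frac{\rho F\,d\lambda}{1-(1-\lambda r)M}=\rho F+\rho\alpha\int_0^1\frac{(1-\lambda r)F}{s+\lambda r\alpha}\,d\lambda .
\]
The kernels $F$ and $F/(s+a)$ belong to the forms $u(0)^2$ and $\int e^{-a\ell}u^2d\ell$. Also $\int_0^1e^{-\lambda r\alpha\ell}d\lambda\ge1/(1+r\alpha\ell)$. This proves \eqref{coer} on a dense subspace.

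So $R_0$ extends to a positive contraction, and Fatou's lemma extends \eqref{coer}. On branch II the partial sums of the series in $g$ increase and are bounded by $1$, so they converge strongly. The kernel formulas extend from $J$ by analyticity.
\end{proof}

On branch I, $R_\delta=e^{-\delta N/2}R_0e^{-\delta N/2}$. On branch II, $R_\delta=\sum_{k\ge1}e^{-\delta k}R^{(k)}$ with $R^{(k)}\ge0$. Part (a) follows.

\subsection{Moving away from the critical point}

From now on $\delta=\tau\Lambda\eps^4/\mu$ and $\eps$ is small. We compare $A_\delta$ with
\[
E[\varphi]=\int_0^\infty\frac{u^2}{1+\ell}\,d\ell+\delta N[\varphi].
\]

We also need the form $Q$ in the variable $\ell$. On vectors \eqref{reps} with $\sum c_jX_j=0$ it has kernel $(X^2Y^2+\Lambda)/(X+Y)$. This is also the kernel of $\int(v^2+\Lambda v''^2)d\ell$, where $v(\ell)=\int_\ell^\infty\varphi$. Real exponentials are dense in every Sobolev space $H^k(0,\infty)$, by uniqueness of the Laplace transform. They remain dense under finitely many continuous linear constraints. Taking closures, $\psi\in H^2_0$ if and only if $\varphi=-v'$ with $v\in H^2_0$.

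\begin{lemma}\label{L2}
We have $u(0)^2\le C\eps^{-1}E[\varphi]$. Moreover, suppose that $E[\varphi_\eps]=O(\eps^3)$ and $u_\eps(0)=o(\eps)$ along a sequence $\eps\to0$. Then a subsequence of $D_\eps^{-1}\varphi_\eps$ converges in $\D$ to a vector in the domain of $Q$.
\end{lemma}

\begin{proof}
Let $\omega=(1+\ell)^{-1/2}$. Integration by parts, Cauchy--Schwarz and \eqref{N} give
\begin{equation}\label{interp}
\int\omega\varphi^2=\int\omega\varphi(\alpha u-u')=\int(\alpha\omega\varphi+\omega'\varphi+\omega\varphi')\,u\le C\eps^{-2}E[\varphi].
\end{equation}
The first claim follows from $u(0)^2\le C\int_0^\eps(\eps^{-1}u^2+\eps u'^2)$ and $u'=\alpha u-\varphi$.

Next, use $\varphi(\ell)^2\le\ell\int\varphi'^2$ for small $\ell$ and \eqref{interp} for large $\ell$. For $a\ge1$ this gives
\[
\int_{\ell<\eps/a}\varphi^2\frac{d\ell}\ell+\int_{\ell>a\eps}\varphi^2\frac{d\ell}\ell\le Ca^{-1/2}\eps^{-3}E[\varphi].
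\]
So $\Phi_\eps=D_\eps^{-1}\varphi_\eps$ has uniformly small tails in $\D$. Also $\Phi_\eps(0)=0$ and $\int\Phi_\eps'^2\le C$. Hence a subsequence converges, in $\D$ and locally uniformly, to some $\Phi$ with $\Phi(0)=0$ and $\Phi'\in L^2(d\ell)$.

The functions $v_\eps(\ell)=u_\eps(\eps\ell)/\eps$ satisfy
\[
v_\eps'=\alpha\eps v_\eps-\Phi_\eps,\qquad v_\eps(0)\to0,\qquad\int\frac{v_\eps^2\,d\ell}{1+\eps\ell}\le C .
\]
They therefore converge locally uniformly to a function $v\in L^2(d\ell)$ with $v(0)=0$ and $v'=-\Phi$. Thus $v\in H^2_0$.
\end{proof}

\begin{lemma}\label{L3}
For every $\varphi\in\D$ there is a $\tilde\varphi\in\D$ with
\begin{equation}\label{tilde}
c\big(\|\varphi-\tilde\varphi\|^2+E[\tilde\varphi]\big)\le A_\delta[\varphi]-(\rho-C\delta)\ip b\varphi^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Branch I.} Take $\tilde\varphi=e^{-\delta N/2}\varphi$ and $V=\|\varphi\|^2-\|\tilde\varphi\|^2$. Then
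\[
A_\delta[\varphi]=A_0[\tilde\varphi]+V,\qquad V\ge\delta N[\tilde\varphi],\qquad V\ge\|\varphi-\tilde\varphi\|^2 .
\]
Since $N[b]<\infty$, Cauchy--Schwarz for the form $1-e^{-\delta N/2}$ gives $\ip b{\varphi-\tilde\varphi}^2\le C\delta V$. Hence $\rho\ip b{\tilde\varphi}^2\ge(\rho-C\delta)\ip b\varphi^2-V/2$. Now apply \eqref{coer} to $\tilde\varphi$.

\emph{Branch II.} We first show that
\begin{equation}\label{smooth}
\delta N[R_\delta\varphi]\le C\,(R_0-R_\delta)[\varphi].
\end{equation}
Define the contraction $W:\D\to\bigoplus_k\D$ by $W\varphi=\big((R^{(k)})^{1/2}\varphi\big)_k$, and let $\hat k$ multiply the $k$-th component by $k$. Then $R_\delta=W^*e^{-\delta\hat k}W$.

In \eqref{RII} we have $p=2(1+x)/(3-x)$. For a large fixed $\delta_1$ the kernel of $R_{\delta_1}$ is therefore analytic and bounded on $|x|,|y|\le2$. By Cauchy's estimates $2^{N/2}R_{\delta_1}2^{N/2}$ is bounded, and hence so is $2^{N/2}W^*e^{-\delta_1\hat k/2}$. With $a=\log2/(2\delta_1)$ this gives $\|1_{N>n}W^*1_{\hat k\le an}\|\le C2^{-n/4}$. Consequently
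\[
N[W^*h]=\sum_{n\ge0}\|1_{N>n}W^*h\|^2\le2\sum_{n\ge0}\|1_{\hat k>an}h\|^2+C\|h\|^2\le C\,\hat k[h].
\]
Taking $h=e^{-\delta\hat k}W\varphi$ and using $ye^{-2y}\le1-e^{-y}$ proves \eqref{smooth}.

Now let $A'_\delta=A_\delta-\rho\,b\ip b\cdot$. By Lemma \ref{L1}, $0\le A'_0\le A'_\delta\le1$. Take
\[
\tilde\varphi=\varphi-A'_\delta\varphi=R_\delta\varphi+\rho\ip b\varphi\,b .
\]
Then $\|\varphi-\tilde\varphi\|^2\le A'_\delta[\varphi]$. Also $A'_0[\tilde\varphi]\le A'_\delta[\tilde\varphi]\le A'_\delta[\varphi]$, which by \eqref{coer} bounds the first term of $E[\tilde\varphi]$. Since $R_0-R_\delta\le A'_\delta$, \eqref{smooth} gives $\delta N[\tilde\varphi]\le CA'_\delta[\varphi]+C\delta\ip b\varphi^2$.
\end{proof}

By Lemma \ref{L2}, $\eps\ip b\varphi^2\le C(E[\tilde\varphi]+\|\varphi-\tilde\varphi\|^2)$. Inserting this in \eqref{tilde} and using $\delta\ll\eps$ yields
\begin{equation}\label{rank1}
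A_\delta[\varphi]\ge(\rho+c\eps)\ip b\varphi^2 .
\end{equation}

\subsection{The continuum limit}

By \eqref{P}, the kernel of $A_\delta$ is $\simeq\log\big(X^2Y^2P_\delta/(X+Y)\big)$, which equals
\begin{equation}\label{K}
\mathcal K(X,Y)=\log U+\log\Big(1+\frac{\tau X^2Y^2+\delta\,n_\delta(X,Y)}{(X+Y)\,U}\Big).
\end{equation}
Here $U=(1+\alpha X)(1+\alpha Y)+\rho XY$, and $n_\delta$ is a polynomial with bounded coefficients and $n_\delta(0,0)=\mu+O(\delta)$.

We test on functions
\begin{equation}\label{test}
\chi(L)=\sum_jc_je^{-X_jL},\qquad X_j>0,\qquad\sum_jc_jX_j^i=0\quad(i=0,1,2,3).
\end{equation}
They are dense in $H^4_0$, and hence in $H^2_0$.

\begin{lemma}\label{L4}
For each such $\chi$, $H_\eps\chi\to H\chi$ weakly.
\end{lemma}

\begin{proof}
We have $h(Y):=\ip{A_\delta D_\eps\chi}{e_{1/Y}}=\sum_jc_j\mathcal K(\eps X_j,Y)+\text{const}$. By the moment conditions, $\log U$ contributes $O(\eps^4)$. For fixed $Y>0$, up to the constant,
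\[
\frac{h(\eps Y)}{\tau\eps^3}\;\longrightarrow\;\sum_jc_j\frac{X_j^2Y^2+\Lambda}{X_j+Y}=\sum_jc_j\frac{X_j^4+\Lambda}{X_j+Y}=\int_0^\infty(\chi''''+\Lambda\chi)\,e^{-YL}\,dL .
\]
This is convergence against a dense set of vectors. It remains to bound $\|H_\eps\chi\|$.

We claim that, for $X/\eps$ in a compact subset of $(0,\infty)$ and $\operatorname{Re}Y>0$,
\begin{equation}\label{deriv}
|\partial_X^4\partial_Y\mathcal K|\le C(\eps+|Y|)^{-2}.
\end{equation}
Fix a small $r_0$. For $|Y|\le r_0$ the function $\log U$ is analytic. The second term of \eqref{K} is $O((\eps+|Y|)^3)$ on a polydisc of radius $c(\eps+|Y|)$ about $(X,Y)$. Cauchy's estimates then give \eqref{deriv}.

For $|Y|\ge r_0$ the variable $w=1/Y$ lies in a bounded part of the right half-plane. Up to a function of $w$,
\[
\mathcal K=\log\big(X^2P_\delta(1/X,w)\big)-\log(1+Xw).
\]
The first argument is a polynomial in $X,w$ which equals $w+\alpha$ at $X=\delta=0$. So this expression has bounded derivatives in $X$ and $w$, and $\partial_Y=-w^2\partial_w$ gives \eqref{deriv}.

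Taylor's formula and \eqref{test} now give $|h'(Y)|\le C\eps^4(\eps+|Y|)^{-2}$. By \eqref{dir}, $\|A_\delta D_\eps\chi\|^2\le C\eps^6$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
We use the compactness argument that is standard for convergence of forms \cite{Mosco}. Let $f_\eps\to f$ weakly, and put $\psi_\eps=(H_\eps+1)^{-1}f_\eps$. Then $\varphi=D_\eps\psi_\eps$ satisfies $A_\delta[\varphi]=O(\eps^3)$. By \eqref{tilde} and \eqref{rank1},
\[
\|\varphi-\tilde\varphi\|=O(\eps^{3/2}),\qquad E[\tilde\varphi]=O(\eps^3),\qquad\ip b{\tilde\varphi}=O(\eps^{3/2}).
\]
By Lemma \ref{L2}, every subsequence of $\psi_\eps$ has a further subsequence converging strongly to some $\psi\in H^2_0$.

Lemma \ref{L4} lets us take the limit in $\ip{(H_\eps+1)\chi}{\psi_\eps}=\ip\chi{f_\eps}$. We obtain $Q(\chi,\psi)+\ip\chi\psi=\ip\chi f$ for all $\chi$ in \eqref{test}, and so $\psi=(H+1)^{-1}f$. Thus $(H_\eps+1)^{-1}f_\eps\to(H+1)^{-1}f$ strongly whenever $f_\eps\to f$ weakly. Since $(H+1)^{-1}$ is compact, the resolvents converge in norm.

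It follows that $e^{-TH_\eps}\to e^{-TH}$ in norm. Powers of $R_\delta$ can be replaced by exponentials, because $0\le A_\delta\le1$ and $|(1-y)^n-e^{-ny}|\le1/n$ on $[0,1]$. This proves (b). The bottom of the spectrum converges too. At $\Lambda=1$ this says $1-\|R_\delta\|=(E_0+o(1))\tau\eps^3$, which is (c).
\end{proof}

\begin{proof}[Proof of (d)]
We have $1/Z=\inf_\varphi A_\delta[\varphi]/\ip b\varphi^2$, which is at least $\rho+c\eps$ by \eqref{rank1}. For the opposite bound take $\varphi=e_{1/\eps}-e_{1/(2\eps)}$, so that $|\ip b\varphi|\asymp\eps$. Since $\log U\simeq\log(1+\rho F)$, formula \eqref{K} gives
\begin{equation}\label{trial}
A_\delta[\varphi]=\rho\ip b\varphi^2+O(\eps^3).
\end{equation}
Hence $1/Z\le\rho+C\eps$.
\end{proof}

Branch II cannot be extended past its endpoint. For $\frac{\sqrt5-1}2<\theta<1$ we have $\rho<0$. Then \eqref{trial} at $\delta=0$ is negative for small $\eps$, so $R(g_c)$ is not a contraction.

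\subsection{The edge singularity}

On the axis through the meeting point we can follow the critical coupling across the transition.

\begin{proposition}
For $\eta=\zeta=0$ let $g_c(\xi)=\sup\{g:\|R(g)\|<1\}$. Then
\[
g_c(\xi)=\begin{cases}\big(1+\sqrt{1+2\xi}\big)^{-2},&-\frac38\le\xi\le\frac32,\\[3pt]-(4\xi+1)/(8\xi^2),&-\frac34\le\xi\le-\frac38 .\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{RI}, $\ip{e_x}{Re_y}=\ip{e_{\beta(x)}}{e_{\beta(y)}}$ with $\beta=B/(1-B)$. We have $|\beta|<1$ exactly when $\operatorname{Re}B<\frac12$. The maximum of $\operatorname{Re}B$ on $|x|\le1$ is $\sqrt g+\xi g$ if $4\xi\sqrt g\ge-1$, and $-\xi g-1/(8\xi)$ otherwise. Setting it equal to $\frac12$ gives the stated values.

In the stated range $2|\xi|\sqrt{g_c}\le1$, so $\beta$ maps the open disc injectively into itself. The map $h\mapsto h\circ\beta$ then does not increase \eqref{dir}. Hence $\|R(g)\|\le g/g_c$ for $g\le g_c$. For $g>g_c$, $|\beta|$ reaches $1$ inside the disc. There the kernel $-\log(1-\beta(x)\beta(\bar x))$ diverges, so $R$ is unbounded.
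\end{proof}

At $\xi=-\frac38$ the derivative of $-\log g_c$ is $\frac83$ from both sides, and the second derivative jumps by $64$. The leading non-analytic term of the first derivative is thus linear in $|\xi+\frac38|$. In the notation of \cite{Glaser} this is $\sigma=1$, in place of $\sigma=\frac12$.

\subsection{Negative weights and time reflection}

The effect of the restriction is clearest at $\eta=\zeta=0$. If dimers are allowed only between down triangles, there is a multicritical point at $\xi=-\frac13$ with $\gamma=\frac13$ and $d_H=\frac32$ \cite{WX}. Allowing their mirror images as well replaces it by the point $\xi=-\frac38$ of Theorem 1.

Wheater and Xavier note that their restriction breaks time reflection symmetry \cite{WX}. The symmetry has a simple consequence for all values of $\xi,\eta,\zeta$. A scaling limit that treats the two boundaries alike is symmetric in $X$ and $Y$. The propagator of multicritical CDT \cite{AZ2} has its pole at $X(T)+Y=0$, where $dX/dT=-w_m(X)$ and $w_m$ is a polynomial of degree $m$. If it is symmetric, then $X\mapsto-X(T)$ is an involution. Differentiating at $T=0$ gives $w_m(X)=w_m(-X)$. So the $m=3$ propagator is not such a limit of the unrestricted model. This excludes the amplitude, though not by itself its exponents.

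The values $\gamma=\frac14$ and $d_H=\frac43$ are also those of $m=4$ multicritical branched polymers, obtained in \cite{AGGS} with several species of dimers. The Hamiltonian assigned to that point in \cite{AZ2} is $-L\partial_L^4+\Lambda L$. It is formally Hermitian but unbounded below. Our kinetic term has the opposite sign, so the continuum theories differ.

Finally, \cite{Glaser} proposed that the weights might become positive once the dimers on a fixed tree are summed. This fails in general, since a star with $13$ links has weight $1+13\xi_c=-\frac1{12}$ at $\xi_c=-\frac1{12}$. On our line a different positivity holds, the transfer matrix positivity familiar from pure CDT \cite{AJL}. By Theorem 1, $G(z,z;t)\ge0$ for all $z>0$ and all $t$, the energies are positive, and $e^{-iTH}$ is unitary, although $\xi<0$.

\section{Summary}

Hard dimers on CDT have a one-variable transfer matrix, with no restriction on their placement, whenever $\eta\zeta=0$. Along an explicit multicritical line this operator is positive and scales to $H=L(\partial_L^4+\Lambda)$ with $\psi(0)=\psi'(0)=0$. The exponents are $\gamma=\frac14$, for the boundary fugacity chosen above, and $d_H=\frac43$. In these families, removing the tree restriction produces a universality class that the restricted model does not have.

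We have not solved the case $\xi\eta\zeta\ne0$, which contains the model with all weights equal. Nor have we solved the variant in which dimers exclude each other at vertices. It remains open whether the multicritical line extends to a surface with $\eta,\zeta>0$.

\end{document}
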